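\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\mlt}{mlt}
\DeclareMathOperator{\wmlt}{wmlt}
\DeclareMathOperator{\tr}{Trace}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\title{Weak maximum likelihood thresholds via inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weak maximum likelihood threshold (weak MLT) of a graph $G$ is the least number of samples at which the maximum likelihood estimate in the Gaussian graphical model on $G$ has any chance of existing. We show that it equals the inertia bound of the complement of $G$.

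We then determine its order on Erd\H{o}s--R\'enyi random graphs at every edge probability: with high probability, it is within an absolute constant factor of the chromatic number. For $G(n,1/2)$ the order is $n/\log n$, where the clique bound gives $\log n$. This proves a conjecture of Kwan and Wigderson on the inertia bound. For $G(n,d/n)$ the order is $d/\log d$.

The same argument bounds, optimally up to a constant, how far any framework on a random graph can be lifted. We also disprove the conjecture of Bernstein, Dewar, Gortler, Nixon, Sitharam and Theran that cover graphs of partial orders have weak MLT at most $2$. Their weak MLT is unbounded, even at large girth.
\end{abstract}

\maketitle

\section{Introduction}

A Gaussian graphical model can often be fitted with far fewer observations than it has variables. There are two standard ways to ask how few will do. One can require the maximum likelihood estimate (MLE) to exist almost surely, or only with positive probability. The first question has a detailed theory based on graph rigidity \cite{Uhler,GS,BDGNST,survey}. Much less is known about the second, which is our subject: \emph{below what sample size does maximum likelihood estimation fail, whatever the data?}

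Let $G$ be a graph on $[n]=\{1,\dots,n\}$. Its Gaussian graphical model consists of the centered normal distributions whose inverse covariance vanishes at the non-edges of $G$. We collect $r$ samples as the columns of an $n\times r$ matrix $X$. By a theorem of Dempster \cite{Dempster} (see also \cite[Section 3.5]{BDGNST}), the MLE exists if and only if some positive definite matrix agrees with $XX^T$ on the diagonal and on the edges of $G$.

\begin{defn}
Suppose that the samples are i.i.d.\ from a distribution with the same null sets as Lebesgue measure. The \emph{maximum likelihood threshold} $\mlt(G)$ is the least $r$ for which the MLE exists almost surely. The \emph{weak maximum likelihood threshold} $\wmlt(G)$ is the least $r$ for which it exists with positive probability.
\end{defn}

Throughout, $\log$ is the natural logarithm, and ``whp'' means with probability tending to $1$ as $n\to\infty$.

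\subsection{Existing bounds on the weak MLT}
Write $\omega(G)$ and $\chi(G)$ for the clique and chromatic numbers. Let $\dim(G)$ be the least $d$ such that the vertices can be mapped to $\RR^d$ with every edge of length one.

\begin{thm}[\cite{Buhl,GS,BDGNST}]\label{thm: known}
Every graph $G$ satisfies
\[
\omega(G)\le \wmlt(G)\le \dim(G)+1\le \chi(G).
\]
\end{thm}

Our running example is the uniformly random graph $G(n,1/2)$. On it, Theorem \ref{thm: known} places the weak MLT between roughly $2\log_2 n$ and $n/(2\log_2 n)$. On $G(n,d/n)$, with $d$ a large constant, the lower bound is at most $3$ and the upper bound is about $d/(2\log d)$.

One further obstruction is known. In an oriented graph, a cycle is \emph{stretched} if it consists of a directed path $v_1\to\cdots\to v_\ell$ and the edge $v_1\to v_\ell$. A \emph{cover graph} is a graph that has an acyclic orientation with no stretched cycle. These are the underlying graphs of Hasse diagrams.

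\begin{thm}[\cite{Buhl,GS}]
If $\wmlt(G)=2$, then $G$ is a cover graph.
\end{thm}

Bernstein, Dewar, Gortler, Nixon, Sitharam and Theran proposed the converse.

\begin{conj}[{\cite[Conjecture 8.7]{BDGNST}}]\label{conj: cover}
Every cover graph with at least one edge has weak MLT equal to $2$.
\end{conj}

Lower bounds on $\wmlt$ are of a different nature from lower bounds on $\mlt$. In the language of \cite{BDGNST}, the latter need a positive semidefinite equilibrium stress at one generic framework, and rigidity theorems for random graphs, such as \cite{KLM,Peled}, address generic frameworks. A lower bound on $\wmlt$ needs such a stress at \emph{every} framework, however degenerate.

\subsection{The weak MLT and inertia}
For a Hermitian matrix $M$, let $n_{\le 0}(M)$ be the number of its non-positive eigenvalues.

\begin{defn}
A Hermitian $n\times n$ matrix $M$ \emph{avoids} $G$ if $M_{aa}=0$ for every vertex $a$ and $M_{ab}=0$ for every edge $ab$. We denote by $\iota(G)$ the minimum of $n_{\le0}(M)$ over the complex Hermitian matrices that avoid $G$.
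\end{defn}

\begin{thm}\label{thm: inertia}
The weak MLT of $G$ is the minimum of $n_{\le 0}(M)$ over the real symmetric matrices $M$ that avoid $G$. In particular, $\iota(G)\le\wmlt(G)$. If $r<\wmlt(G)$, then no $n\times r$ data matrix has an MLE.
\end{thm}

The proof is short, but it connects two literatures. The matrices that avoid $G$ are the weighted adjacency matrices of the complement $\overline G$. So the minimum in Theorem \ref{thm: inertia} is the best weighted form of Cvetkovi\'c's \emph{inertia bound} on the independence number of $\overline G$, and $\iota(G)$ is its version with complex weights.

It is hard to bound this minimum from below. Sinkovic \cite{Sinkovic} found the first graph on which it exceeds the independence number. Kwan and Wigderson \cite{KW} proved that $\iota(G)\ge n/4$ whenever $\overline G$ has no $4$-cycle. They also made a conjecture, which in our notation reads as follows.

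\begin{conj}[\cite{KW}]\label{conj: KW}
With high probability, $\iota(G(n,1/2))=\Omega(n/\log n)$.
\end{conj}

The closest earlier results concern the \emph{minrank} of $\overline G$, which is the least rank of a matrix with ones on the diagonal and zeros on the edges of $G$. For $G=G(n,p)$, Golovnev, Regev and Weinstein \cite{GRW} proved a lower bound of order $n\log(1/(1-p))/\log n$ over fixed finite fields. Alon, Balla, Gishboliner, Mond and Mousset \cite{ABGMM} extended it to all fields. These proofs count zero patterns of low-rank matrices, so they do not apply to a matrix of full rank with few negative eigenvalues. The bound they give is also trivial when $np\le\log n$.

\subsection{Results and guide to reading}
For $3/n\le p<1$ we use the notation
\begin{equation}\label{eq: t}
\lambda=\log\frac1{1-p},\qquad t=t(n,p)=1+\frac{\log (np)}{\lambda}.
\end{equation}
When $p\le 1/2$ we have $p\le\lambda\le 2p$, and $t$ is of order $\log(np)/p$. Our main result, proved in Section \ref{sec: random}, says that on random graphs the upper bound in Theorem \ref{thm: known} has the right order.

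\begin{thm}\label{thm: main}
There is an absolute constant $c>0$ such that, for every $p=p(n)\in[0,1]$, the graph $G=G(n,p)$ satisfies, whp,
\[
c\,\chi(G)\le\iota(G)\le\wmlt(G)\le\chi(G).
\]
If $3/n\le p<1$, then, whp, these quantities are of order $n/t$, and every non-empty $S\subseteq[n]$ satisfies $\iota(G[S])\ge c|S|/t$.
\end{thm}

In the running example, Theorem \ref{thm: main} gives $\wmlt(G(n,1/2))=\Theta(n/\log n)$ and proves Conjecture \ref{conj: KW}. For all $3/n\le p\le 1/2$, it gives
\[
\wmlt(G(n,p))=\Theta\!\left(\frac{np}{\log (np)}\right)\qquad\text{whp}.
\]
We determine only the order, and our constant is far from optimal (see Conjecture \ref{conj: sharp}). The theorem rests on a tail bound that is sharp up to a constant in the exponent.

\begin{thm}\label{thm: tail}
Let $c_0=10^{-7}$, let $3/n\le p<1$ and $G=G(n,p)$, and let $r$ be an integer with $1\le r\le c_0n/t$. Then
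\[
e^{-\lambda n^2/(2r)}\le \PP(\wmlt(G)\le r)\le \PP(\iota(G)\le r)\le e^{-c_0\lambda n^2/r}.
\]
\end{thm}

There is a geometric consequence for the lifting problem of \cite{BDGNST}. A \emph{framework} on $G$ is a map from its vertices to a Euclidean space. Two frameworks are \emph{equivalent} if they have the same edge lengths.

\begin{cor}\label{cor: lift}
There is an absolute constant $C$ such that, for $3/n\le p<1$, the following hold whp for $G=G(n,p)$.
\begin{enumerate}
\item[(a)] For every $d$ and every framework on $G$ in $\RR^d$, generic or not, every equivalent framework has an affine span of dimension less than $C(d+1)t$.
\item[(b)] For every $1\le d\le\chi(G)$, some framework on $G$ in $\RR^d$ is equivalent to one whose affine span has dimension at least $dt/C-1$.
\end{enumerate}
\end{cor}

We also extend the minrank theorem, over $\RR$ and $\CC$, to the sparse range. The \emph{orthogonal rank} of $G$ is the least dimension in which the vertices can be assigned unit vectors with adjacent vertices orthogonal.

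\begin{cor}\label{cor: minrank}
For every $p=p(n)$ and $G=G(n,p)$, the following are whp within an absolute constant factor of $\chi(G)$: the number $\dim(G)+1$, the real and complex orthogonal ranks of $G$, and the real and complex minranks of $\overline G$.
\end{cor}

The first step of our proof, in Section \ref{sec: inertia}, already gives a deterministic bound.

\begin{thm}\label{thm: expander}
Let $G$ be $d$-regular, with all adjacency eigenvalues other than the largest at most $\mu$ in absolute value, where $\mu>0$. Then $\wmlt(G)\ge\iota(G)\ge d/(4\mu)$.
\end{thm}

In Section \ref{sec: examples} we use Theorems \ref{thm: main} and \ref{thm: expander} to refute Conjecture \ref{conj: cover}.

\begin{thm}\label{thm: cover}
For all $k$ and $g$, there is a cover graph with girth at least $g$ and weak MLT at least $k$. There are cover graphs on $n$ vertices with weak MLT $\Omega(\log n/\log\log n)$.
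\end{thm}

The proof of Theorem \ref{thm: tail} has two parts. In Section \ref{sec: inertia} we rescale a matrix with few non-positive eigenvalues so that its entries are inner products of unit vectors and their squares have a large sum. In Section \ref{sec: containers} we show that the positions of the large entries of such a matrix have a short description. A random graph is unlikely to miss a large set of pairs that has a short description. The delicate point is that the entries can occur at many scales. We describe all scales within one common budget, which saves a logarithmic factor.

\subsection{Improvement in weak MLT bounds}
The table compares the intervals given by Theorem \ref{thm: known} with our results. The first three rows hold whp.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Graph & From Theorem \ref{thm: known} & This paper\\
\hline
$G(n,1/2)$ & $\Omega(\log n)$ to $O(n/\log n)$ & $\Theta(n/\log n)$\\
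$G(n,n^{-a})$, $0<a<1$ fixed & $\Omega(1)$ to $O(n^{1-a}/\log n)$ & $\Theta(n^{1-a}/\log n)$\\
$G(n,d/n)$, $d\ge3$ fixed & $\Omega(1)$ to $O(d/\log d)$ & $\Theta(d/\log d)$\\
Cover graphs & lower bound at most $2$ & unbounded\\
\hline
\end{tabular}
\end{center}

\section{Examples and conjectures}\label{sec: examples}

\subsection{Cover graphs}
Both constructions below are standard sources of cover graphs with large chromatic number (compare \cite{BN}). What is new is the bound on their weak MLT.

\begin{proof}[Proof of Theorem \ref{thm: cover}]
A graph whose girth exceeds its chromatic number is a cover graph. To see this, color it with $1,\dots,\chi$ and orient each edge towards the larger color. A directed path then has at most $\chi$ vertices, so a stretched cycle would be shorter than the girth.

Fix a prime $\ell\equiv1\pmod 4$. For every large prime $q\equiv 1\pmod{4\ell}$, Lubotzky, Phillips and Sarnak \cite{LPS} construct an $(\ell+1)$-regular graph of girth at least $2\log_\ell q$, all of whose eigenvalues but the largest are at most $2\sqrt\ell$ in absolute value. Its chromatic number is at most $\ell+2$, so for large $q$ it is a cover graph of girth at least $g$. By Theorem \ref{thm: expander}, its weak MLT exceeds $\sqrt\ell/8$. This proves the first statement. Already $\ell=257$ contradicts Conjecture \ref{conj: cover}.

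For the second statement, take $G(n,p)$ with $np=\frac12\log n$ and orient each edge towards its larger endpoint. A stretched cycle is determined by its vertex set, so the expected number of them is at most $\sum_j\binom nj p^j\le e^{np}=\sqrt n$. Deleting a vertex from each leaves, whp, a cover graph $G[S]$ with $|S|\ge n/2$. Theorem \ref{thm: main} gives $\wmlt(G[S])=\Omega(\log n/\log\log n)$. Adding isolated vertices does not decrease the weak MLT.
\end{proof}

\subsection{Random regular graphs}
For regular graphs of degree $d\le n/2$, the bound in Theorem \ref{thm: expander} is at best of order $\sqrt d$. The tail bound does much better on a typical one.

\begin{cor}
There is an absolute constant $c>0$ such that, for $3\le d\le n/2$ with $dn$ even, a uniformly random $d$-regular graph on $[n]$ has weak MLT at least $cd/\log d$ whp.
\end{cor}

\begin{proof}
Let $p=d/(n-1)$. By the asymptotic enumeration of regular graphs, completed in \cite{LW}, the probability that $G(n,p)$ is $d$-regular is
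\[
(\sqrt2e^{1/4}+o(1))\,\PP(\mathrm{Bin}(n-1,p)=d)^n\ge e^{-Cn\log d},
\]
for an absolute constant $C$. Let $r=\lfloor cd/\log d\rfloor$, which we may assume is positive. Since $n/t\ge d/(3\log d)$ and $\lambda n\ge d$, Theorem \ref{thm: tail} applies when $c\le c_0/3$ and gives
\[
\PP(\wmlt(G(n,p))\le r)\le e^{-(c_0/c)n\log d}.
\]
Take $c$ so that also $c_0/c\ge C+1$, and condition on being $d$-regular.
\end{proof}

\subsection{A conjecture and a question}
We have not been able to find the leading constant in Theorem \ref{thm: main}.

\begin{conj}\label{conj: sharp}
For fixed $0<p<1$, whp, $\wmlt(G(n,p))=(1+o(1))\chi(G(n,p))$.
\end{conj}

As evidence, take $p=1/2$ and fix $r$. A graph with weak MLT at most $r$ has no $K_{r+1}$, so the theorem of Erd\H{o}s, Kleitman and Rothschild \cite{EKR} shows that the lower bound in Theorem \ref{thm: tail} has the correct exponent asymptotically. The failure of Conjecture \ref{conj: cover} leaves the following open.

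\begin{ques}
Is there a combinatorial description of the graphs with weak MLT equal to $2$?
\end{ques}

\section{Inertia and the weak MLT}\label{sec: inertia}

\subsection{Proof of Theorem \ref{thm: inertia}}
Dempster's theorem says that $X$ has an MLE if and only if $XX^T+M$ is positive definite for some real $M$ that avoids $G$.

Suppose that an $n\times r$ matrix $X$ has an MLE, with witness $M$. Then $M$ is positive definite on $\ker X^T$, which has dimension at least $n-r$. Hence $n_{\le0}(M)\le r$.

Conversely, suppose that a real matrix $M$ avoids $G$, and let $r=n_{\le0}(M)$. We have $r\ge1$, because $M$ has trace zero. Let the columns of $X$ be an orthonormal basis of eigenvectors for the non-positive eigenvalues of $M$. Then $XX^T+\varepsilon M$ is positive definite for small $\varepsilon>0$. This persists when $X$ is perturbed, so the MLE exists on a non-empty open set of data matrices, and $\wmlt(G)\le r$. Together, the two directions give all the statements of the theorem. \qed

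\medskip
By eigenvalue interlacing, $\wmlt$ and $\iota$ do not increase on passing to an induced subgraph. The next lemma is a version of \cite[Proposition 8.3]{BDGNST}.

\begin{lemma}\label{lem: lift}
Let $x$ and $y$ be equivalent frameworks on $G$, with $x$ in $\RR^d$. If the points $y_a$, for $a\in S$, are affinely independent, then $\wmlt(G[S])\le d+1$.
\end{lemma}

\begin{proof}
For $a,b\in S$, put $M_{ab}=\|x_a-x_b\|^2-\|y_a-y_b\|^2$. This matrix avoids $G[S]$. If $w\in\RR^S$ is non-zero and satisfies $\sum w_a=0$ and $\sum w_ax_a=0$, then $w^TMw=2\|\sum w_ay_a\|^2>0$. So $M$ is positive definite on a subspace of codimension at most $d+1$, and Theorem \ref{thm: inertia} applies.
\end{proof}

\subsection{Rescaling}
Diagonal rescaling preserves both the inertia and the zero pattern of a matrix. Kwan and Wigderson \cite{KW} used it to equalize the norms of the rows. We use it to equalize the diagonal of $|M|=(M^2)^{1/2}$.

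\begin{lemma}\label{lem: scale}
Suppose that $\iota(G)\le r$. Then there are a Hermitian matrix $M$ and unit vectors $u_a,v_a\in\CC^n$, for $a\in[n]$, such that
\begin{enumerate}
\item[(a)] $M_{ab}=\iprod{u_a}{v_b}$ for all $a$ and $b$,
\item[(b)] $M_{ab}=0$ for every edge $ab$ of $G$, and
\item[(c)] $\sum_{a,b}|M_{ab}|^2\ge n^2/(4r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of Hermitian matrices that vanish on the edges of $G$, have non-positive diagonal entries, have at most $r$ negative eigenvalues, and have determinant $\pm1$. This set is closed. It is also non-empty: if $M_0$ avoids $G$ and $n_{\le0}(M_0)\le r$, then for small $\delta>0$ a positive multiple of $M_0-\delta I$ lies in $\mathcal K$. Hence some $M\in\mathcal K$ minimizes the trace norm $\tr|M|$.

If $D$ is a real diagonal matrix with trace zero, then $e^{\theta D}Me^{\theta D}\in\mathcal K$ for all real $\theta$. The trace norm is differentiable at the non-singular matrix $M$, with gradient $\sgn(M)$. Differentiating at $\theta=0$ gives
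\[
0=\tr\bigl(\sgn(M)(DM+MD)\bigr)=2\tr(D|M|).
\]
So the diagonal entries of $|M|$ are all equal. Multiply $M$ by a positive scalar to make them equal to $1$. Then (b) holds, and (a) holds with
\[
u_a=\sgn(M)|M|^{1/2}e_a,\qquad v_a=|M|^{1/2}e_a.
\]
Finally, $\tr|M|=n$ and $\tr M\le0$, so the negative eigenvalues of $M$ sum to at most $-n/2$. There are at most $r$ of them, so their squares sum to at least $n^2/(4r)$. This is (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm: expander}}
Let $r=\iota(G)$, and take $M$ from Lemma \ref{lem: scale}. Write the adjacency matrix of $G$ as $(d/n)J+R$, where $J$ is the all-ones matrix and $\|R\|\le\mu$. We have $|M_{ab}|^2=\iprod{u_a\otimes\bar u_a}{v_b\otimes\bar v_b}$, an inner product of unit vectors. Therefore $\bigl|\sum_{a,b}R_{ab}|M_{ab}|^2\bigr|\le\mu n$. Since $M$ vanishes on the edges,
\[
\frac{dn}{4r}\le\frac dn\sum_{a,b}|M_{ab}|^2=-\sum_{a,b}R_{ab}|M_{ab}|^2\le\mu n. \qed
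\]

\section{Containers for inner products}\label{sec: containers}

From now on, we only need the following structure.

\begin{defn}
A \emph{Gram function} on $[n]$ is a function on the pairs $ab$, with $a<b$, of the form $f(ab)=\iprod{u_a}{v_b}$, where $u_1,\dots,u_n,v_1,\dots,v_n$ are unit vectors in a real Euclidean space of any dimension.
\end{defn}

\begin{lemma}\label{lem: gram}
If $\iota(G)\le r\le n/8$, then some Gram function $f$ vanishes on the edges of $G$ and satisfies $\sum_e f(e)^2\ge n^2/(32r)$, where the sum is over all pairs.
\end{lemma}

\begin{proof}
Take $M$ from Lemma \ref{lem: scale}. Since $|M_{aa}|\le1$,
\[
\sum_{a<b}|M_{ab}|^2\ge\frac12\left(\frac{n^2}{4r}-n\right)\ge\frac{n^2}{16r}.
\]
On identifying $\CC^n$ with $\RR^{2n}$, the real and imaginary parts of $M$ both become Gram functions. One of them carries at least half of this sum.
\end{proof}

\subsection{Correcting one entry}
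We will approximate a Gram function by correcting one entry at a time. Progress is measured by a potential built from the barrier $\tr W^{-1}$ of Batson, Spielman and Srivastava \cite{BSS}. The use of $W^{-2}$ as an online estimate is due to Allen-Zhu, Liao and Orecchia \cite{ALO}.

Fix a positive semidefinite matrix $\Gamma$. For positive definite $W$, define
\[
\Psi(W)=\tr(W\Gamma)+\tr(W^{-1})\ge0.
\]

\begin{lemma}\label{lem: step}
Let $W$ be positive definite, let $z$ be a unit vector and let $0<s\le1$. Put $g=z^T\Gamma z$ and $q=z^TW^{-2}z$. Suppose that $g\le2$ and $|q-g|>s$. Then, for one choice of sign, $W'=W\pm\frac{s}{12}zz^T$ is positive definite and
\[
\Psi(W')\le\Psi(W)-\frac{s^2}{24}.
\]
\end{lemma}

\begin{proof}
Let $\eta=s/12$ and $w=z^TW^{-1}z$. By the Cauchy--Schwarz inequality, $w\le\sqrt q$. Whenever $1+\theta w>0$, the matrix $W+\theta zz^T$ is positive definite, and the Sherman--Morrison formula gives
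\begin{equation}\label{eq: SM}
\Psi(W+\theta zz^T)-\Psi(W)=\theta\left(g-\frac{q}{1+\theta w}\right).
\end{equation}

Suppose first that $q>g+s$, and take $\theta=\eta$. The function $q\mapsto q/(1+\eta\sqrt q)$ is increasing and $g+s\le3$, so
\[
\frac q{1+\eta w}\ge\frac{g+s}{1+\sqrt3\,\eta}\ge g+s-3\sqrt3\,\eta\ge g+\frac s2.
\]

Now suppose that $q<g-s$, and take $\theta=-\eta$. Then $q<2$ and $w<\sqrt2$, so $\eta w<1/2$ and
\[
\frac q{1-\eta w}\le q+2\eta wq\le g-s+4\sqrt2\,\eta\le g-\frac s2.
\]
In both cases \eqref{eq: SM} is at most $-\eta s/2=-s^2/24$.
\end{proof}

\subsection{The containers}
The next lemma is the main technical step. It follows the pattern of the container method of Kleitman and Winston \cite{KlW}: a small record, produced by an algorithm, determines a set that approximates the object of interest.

\begin{lemma}\label{lem: containers}
Let $H$ be a set of $m\ge1$ pairs from $[n]$. There are families $\cC_{j,k}$ of subsets of $H$, for $j\ge1$ and $k\ge0$, with
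\begin{equation}\label{eq: count}
|\cC_{j,k}|\le e^{2jn}\left(1+\frac mn\right)^k
\end{equation}
and the following property. For every Gram function $f$ there are integers $k_j\ge0$ and sets $F_j\in\cC_{j,k_j}$, for $j\ge1$, such that
\begin{enumerate}
\item[(a)] $\sum_{j\ge1}4^{-j}k_j\le128n$, and
\item[(b)] $\{e\in H:|f(e)|>2^{1-j}\}\subseteq F_j\subseteq\{e\in H:f(e)\ne0\}$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a pair $e=ab\in H$ with $a<b$, let $z_e\in\RR^{2n}$ be the unit vector with $1/\sqrt2$ in positions $a$ and $n+b$. Consider the positive definite matrices of the form
\[
W=I+\Delta_1+\cdots+\Delta_k,
\]
where each $\Delta_h$ equals $\pm\frac{2^{-i}}{12}z_ez_e^T$ for some $1\le i\le j$ and some $e\in H$. Let $\cC_{j,k}$ consist of the sets
\[
F_j(W)=\{e\in H:|z_e^TW^{-2}z_e-1|>2^{-j}\}
\]
that arise from these matrices.

The order of the summands does not affect $W$. So $|\cC_{j,k}|$ is at most the number of multisets of size $k$ on $2jm$ symbols. For any $y>0$, this is at most
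\[
\binom{2jm+k}{k}\le\frac{(1+y)^{2jm+k}}{y^k}\le e^{2jmy}\left(1+\frac1y\right)^k.
\]
Taking $y=n/m$ gives \eqref{eq: count}.

Now let $f$ be a Gram function, and let $\Gamma$ be the Gram matrix of its vectors $u_1,\dots,u_n,v_1,\dots,v_n$. Then
\[
z_e^T\Gamma z_e=1+f(e)\in[0,2],\qquad \Psi(I)=4n.
\]
Start from $W=I$ and run stages $j=1,2,\dots$ in turn. In stage $j$, as long as some $e\in H$ has
\[
|z_e^TW^{-2}z_e-1-f(e)|>2^{-j},
\]
update $W$ by Lemma \ref{lem: step}, with $z=z_e$ and $s=2^{-j}$. Each such update lowers $\Psi$ by at least $4^{-j}/24$. As $\Psi\ge0$, every stage ends, and the numbers $\kappa_j$ of updates in the stages satisfy $\sum_j4^{-j}\kappa_j\le96n$.

Let $k_j=\kappa_1+\cdots+\kappa_j$, and let $F_j=F_j(W)$ for the matrix $W$ at the end of stage $j$. Then $F_j\in\cC_{j,k_j}$ and
\[
\sum_j4^{-j}k_j=\frac43\sum_j4^{-j}\kappa_j\le128n,
\]
which is (a). At the end of stage $j$, the number $z_e^TW^{-2}z_e-1$ is within $2^{-j}$ of $f(e)$ for every $e\in H$. This gives (b).
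\end{proof}

\subsection{Gram functions that vanish on a random set}

\begin{prop}\label{prop: host}
Let $H$ be a set of $m$ pairs from $[n]$, let $0<\theta<1$ and let $x\ge0$. Form $E\subseteq H$ by keeping each pair independently with probability $\theta$. With probability at least $1-e^{-x}$, every Gram function $f$ that vanishes on $E$ satisfies
\[
\log\frac1{1-\theta}\;\sum_{e\in H}f(e)^2\le2100\,n\Lambda+6x,
\qquad\text{where }\Lambda=1+\log\left(1+\frac mn\right).
\]
\end{prop}

\begin{proof}
We may assume that $m\ge1$. Put $\beta=\log(1/(1-\theta))$. A fixed set $F\subseteq H$ is disjoint from $E$ with probability $e^{-\beta|F|}$. We have $\sum_{j\ge1,\,k\ge0}e^{-j-k}<1$. So, by \eqref{eq: count} and a union bound, the following holds with probability at least $1-e^{-x}$: for all $j$ and $k$, every $F\in\cC_{j,k}$ that is disjoint from $E$ satisfies
\begin{equation}\label{eq: small}
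\beta|F|\le 2jn+k\log\left(1+\frac mn\right)+j+k+x\le k\Lambda+3jn+x.
\end{equation}

Assume this event. Let $f$ vanish on $E$, and take $k_j$ and $F_j$ from Lemma \ref{lem: containers}. By part (b) of that lemma, each $F_j$ is disjoint from $E$, so \eqref{eq: small} applies to it.

If $e\in H$ and $f(e)\ne0$, let $j$ be the least index with $|f(e)|>2^{1-j}$. Then $e\in F_j$ and $f(e)^2\le16\cdot4^{-j}$. Hence, using part (a),
\[
\beta\sum_{e\in H}f(e)^2\le16\sum_{j\ge1}4^{-j}\beta|F_j|
\le16\left(128n\Lambda+\frac43n+\frac x3\right)\le2100\,n\Lambda+6x.\qedhere
\]
\end{proof}

\subsection{Remarks}
Part (a) of Lemma \ref{lem: containers} is stronger than a bound $k_j=O(4^jn)$ for each $j$ separately. With only the latter, each of the logarithmically many relevant scales would contribute $n\Lambda$ to the last display.

The choice of potential matters as well. Online matrix prediction is usually done with the matrix exponential, as in \cite{HKS}, and then the total available progress is of order $n\log n$. With $\Psi$ it is $4n$.

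\section{Random graphs}\label{sec: random}

\subsection{Proof of Theorem \ref{thm: tail}}
For the first inequality, fix a partition of $[n]$ into $r$ parts that are as equal as possible. At most $n^2/(2r)$ pairs lie inside the parts. If none of them is an edge, then $\wmlt(G)\le\chi(G)\le r$. The second inequality follows from Theorem \ref{thm: inertia}.

For the third, let $E$ be the edge set of $G$ and put $T=n^2/(32r)$. Let $\mathcal B$ be the event that some Gram function $f$ vanishes on $E$ and has $\sum_ef(e)^2\ge T$. As $r\le n/8$, Lemma \ref{lem: gram} shows that it is enough to bound $\PP(\mathcal B)$. The hypothesis $r\le c_0n/t$ implies that
\begin{equation}\label{eq: T}
n\log(np)\le n\lambda t\le32c_0\,\lambda T.
\end{equation}

\emph{Case 1: $p\ge1/2$.} Apply Proposition \ref{prop: host} to the set $H$ of all pairs, with $\theta=p$ and $x=\lambda T/12$. Here $\Lambda\le1+\log n\le3\log(np)$, because $np\ge3$. By \eqref{eq: T}, we have $2100n\Lambda+6x<\lambda T$. Therefore
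\[
\PP(\mathcal B)\le e^{-\lambda T/12}\le e^{-c_0\lambda n^2/r}.
\]

\emph{Case 2: $p<1/2$.} Taking all pairs for $H$ would now cost $\log n$ in place of $\log(np)$. We avoid this with the double sampling argument of Vapnik and Chervonenkis \cite{VC}. Let $H$ be the edge set of $G(n,2p)$, and obtain $E$ by keeping each pair of $H$ with probability $1/2$. Let $\mathcal B'$ be the event that some Gram function $f$ vanishes on $E$ and has $\sum_{e\in H}f(e)^2\ge pT/2$.

We claim that $\PP(\mathcal B)\le2\,\PP(\mathcal B')$. Condition on an edge set $E$ for which $\mathcal B$ holds, and fix a witness $f$. The pairs outside $E$ belong to $H$ independently, each with probability $p/(1-p)\ge p$. So $\sum_{e\in H}f(e)^2$ is a sum of independent terms in $[0,1]$. Its mean is at least $pT$, and its variance is at most its mean. Since $\lambda\le2p$, inequality \eqref{eq: T} gives
\begin{equation}\label{eq: pT}
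pT\ge\frac{n\log(np)}{64c_0}>100.
\end{equation}
By Chebyshev's inequality, the sum is at least $pT/2$ with probability at least $1/2$. This proves the claim.

By Chernoff's inequality, $|H|\le2pn^2$ except with probability at most $e^{-pn^2/3}$. Condition on such an $H$. Then $\Lambda\le1+\log(1+2np)\le3\log(np)$. Apply Proposition \ref{prop: host} with $\theta=1/2$ and $x=pT/24$. By \eqref{eq: pT},
\[
2100n\Lambda+6x\le\left(6300\cdot64\,c_0+\frac14\right)pT<\frac{\log2}{2}\,pT.
\]
So the conditional probability of $\mathcal B'$ is at most $e^{-pT/24}$. Altogether,
\[
\PP(\mathcal B)\le2e^{-pT/24}+2e^{-pn^2/3}\le4e^{-pT/24}\le e^{-pT/48}\le e^{-c_0\lambda n^2/r}.\qed
\]

\subsection{Proof of Theorem \ref{thm: main}}
The inequalities $\iota\le\wmlt\le\chi$ hold for every graph, by Theorems \ref{thm: known} and \ref{thm: inertia}. If $p=1$, all three equal $n$. If $p<3/n$, then $\iota\ge1$, and $\chi=O(1)$ whp by Lemma \ref{lem: chi}. So we may assume that $3/n\le p<1$.

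We first prove the statement about induced subgraphs, with $c=c_0/2$. Two elementary inequalities follow from \eqref{eq: t}:
\[
\lambda t\ge\log(np)\ge\log3,\qquad pt\ge\frac12.
\]
Let $|S|=k$ and $r=\lfloor ck/t\rfloor$. If $r=0$, then $\iota(G[S])\ge1>ck/t$. Otherwise $k\ge t/c$, so $kp\ge3$. Since $t(k,p)\le t(n,p)$, Theorem \ref{thm: tail} applies to $G[S]$ and gives
\[
\PP(\iota(G[S])\le r)\le e^{-c_0\lambda k^2/r}\le e^{-2\lambda tk}.
\]
The number of sets $S$ of size $k$ is at most $(en/k)^k\le(np)^k\le e^{\lambda tk}$. Hence the probability that some $S$ has $\iota(G[S])<c|S|/t$ is at most
\[
\sum_{k\ge t/c}e^{-\lambda tk}\le\frac32\,e^{-\lambda t^2/c}.
\]
This tends to zero, because $\lambda t^2\ge\max\{\log(np),1/(2p)\}\ge\frac13\log n$.

Taking $S=[n]$ gives $\iota(G)\ge cn/t$ whp. By Lemma \ref{lem: chi}, $\chi(G)=O(n/t)$ whp. The remaining statements follow after decreasing $c$. \qed

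\subsection{Lifting and minrank}

\begin{proof}[Proof of Corollary \ref{cor: lift}]
For (a), suppose that a framework in $\RR^d$ is equivalent to one whose affine span has dimension $D$. Choose a set $S$ of $D+1$ vertices that are affinely independent in the second framework. By Lemma \ref{lem: lift} and Theorem \ref{thm: main},
\[
c(D+1)/t\le\wmlt(G[S])\le d+1.
\]

For (b), let $I_1,\dots,I_d$ be the $d$ largest classes in an optimal coloring of $G$. By Lemma \ref{lem: chi}, their union $U$ has at least $dn/\chi(G)\ge dt/C$ vertices. Define a framework in $\RR^d$ by sending $I_j$ to the $j$th standard basis vector. Define a framework in $\RR^U$ by sending each vertex of $U$ to its own basis vector. In both, send the remaining vertices to the origin. No edge lies inside a class, so the two frameworks are equivalent. The second has an affine span of dimension at least $|U|-1$.
\end{proof}

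\begin{proof}[Proof of Corollary \ref{cor: minrank}]
All the listed quantities are at most $\chi(G)$. Theorem \ref{thm: known} gives $\dim(G)+1\ge\iota(G)$. Each of the others is at least the complex minrank $r$ of $\overline G$. Let $B$ be a matrix of rank $r$ with ones on the diagonal and zeros on the edges of $G$. Then $2I-B-B^*$ avoids $G$, and it is positive definite on the kernel of $B+B^*$, which has codimension at most $2r$. So $\iota(G)\le2r$, and Theorem \ref{thm: main} completes the proof.
\end{proof}

\appendix
\section{The chromatic number}

The following bound is standard. We record a derivation, since we need it uniformly in $p$.

\begin{lemma}\label{lem: chi}
There is an absolute constant $C$ such that, whp, $\chi(G(n,p))\le C$ when $p<3/n$, and $\chi(G(n,p))\le Cn/t$ when $3/n\le p<1$.
\end{lemma}

\begin{proof}
{\L}uczak \cite{Luczak} proved that there is a constant $d_0$ such that $\chi(G(n,p))=O(np/\log(np))$ whp when $np\ge d_0$ and $p\to0$. By monotonicity in $p$, the chromatic number is $O(1)$ whp when $np\le d_0$. This covers $p<n^{-1/3}$.

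If $\lambda\ge\log n$, then $t\le2$ and the bound is trivial. So suppose that $p\ge n^{-1/3}$ and $\lambda<\log n$. We use greedy coloring, as in \cite{GM}, with
\[
k=\lceil2\lambda n/\log n\rceil=O(n/t)
\]
colors. Suppose that the classes have sizes $m_1,\dots,m_k$ when a new vertex is reached. By convexity, the probability that this vertex has a neighbor in every class is
\[
\prod_{i=1}^k(1-e^{-\lambda m_i})\le\exp(-ke^{-\lambda n/k})\le\exp(-k/\sqrt n).
\]
This is $o(1/n)$, because $k\ge2n^{2/3}/\log n$. A union bound over the vertices finishes the proof.
\end{proof}

\end{document}
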